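# A short proof that graph products preserve rapid decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciobanu, Holt and Rees proved that a graph product of finitely many groups with the rapid decay property (RD) has RD. We give a short proof. Making one vertex group commute with all the others maps the graph product onto a direct product, and the kernel acts freely on a tree. The theorem then follows by induction from Haagerup's inequality and an inequality for group extensions, each proved here in a few lines. The only result we quote is the existence of the Bass–Serre tree of an amalgam.

## 1. Introduction

A *length function* on a group $G$ is a map $\ell\colon G\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. The group has *RD with respect to $\ell$* if there are $c,r\ge0$ such that

$$\|f*\xi\|_2\le c\,\|(1+\ell)^rf\|_2\,\|\xi\|_2\qquad\text{for all } f,\xi\in\mathbb CG. \tag{1}$$

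It has *RD* if this holds for some $\ell$.

For a nonempty set $S\subseteq G$, let $\rho_G(S)\in[1,\infty]$ be the least constant such that

$$\|f*\xi\|_2\le\rho_G(S)\,\|f\|_2\,\|\xi\|_2\qquad\text{for all nonzero } f,\xi\in\mathbb CG \text{ with } \operatorname{supp}f\subseteq S .$$

It increases with $S$. Put $B_G(R)=\{g:\ell(g)\le R\}$ and $\beta_G(R)=\rho_G(B_G(R))$. It is standard that RD with respect to $\ell$ holds if and only if $\beta_G$ is bounded by a polynomial. We recall the proof in §2.

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $G_v$ ($v\in V$) be groups. Their *graph product* $G$ is their free product modulo the relations $[G_v,G_w]=1$ for adjacent $v,w$. Let $\ell_v$ be a length function on $G_v$. We assume that $\ell_v(y)\ge1$ for $y\ne1$. This is no restriction, since replacing $\ell_v(y)$ by $\max(1,\ell_v(y))$ for $y\neq1$ gives a larger length function and so preserves (1). Give $G$ the length function

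$$\ell(g)=\inf\{\ell_{v_1}(y_1)+\dots+\ell_{v_k}(y_k)\ :\ g=y_1\cdots y_k,\ y_i\in G_{v_i}\}. \tag{2}$$

**Theorem.** *For all $R\ge0$,*

$$\beta_G(R)\le(1+4R)^{2|V|}\prod_{v\in V}\beta_{G_v}(2R).$$

*In particular, if every $G_v$ has RD, then $G$ has RD.*

The last sentence is the main theorem of Ciobanu, Holt and Rees [CHR, Theorem 4.1]. We do not assume that the groups are finitely generated or that the lengths are proper. The length used in [CHR] is the sum in (2) for a reduced expression. It is at least $\ell$, so we also obtain RD for that length. If the $\ell_v$ are word lengths, then so is $\ell$.

### Previous results

Haagerup [H] proved RD for free groups. Jolissaint [J] proved that it passes to direct and free products. For graph products there are the following proofs.

- The original proof [CHR] uses Green's normal form to count factorisations and to describe cancellation in terms of cliques. It then proves a convolution estimate graded by syllable length, using Jolissaint's theorem for the clique subgroups. Finally it converts that estimate to a second length function.
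- Sapir [Sa] proved that a *relative centroid property* implies RD for proper lengths, and that graph products have this property relative to their clique subgroups. See also the exposition [G2].
- Caspers and Fima [CF] generalised the theorem to discrete quantum groups, under conditions on the vertex quantum groups.
- Kunnawalkam Elayavalli, Patchell and Teryoshin [KPT] proved that RD passes to an amalgam when the lengths of the two factors agree on the amalgamated subgroup. They note that this applies to the natural splittings of a graph product. Chatterji and Gautero [CG] have a related theorem for graphs of groups.

Each of these rests on a convolution estimate relative to subgroups that may be infinite: the clique subgroups, or the groups in an amalgam.

### What is new

We show that no such relative estimate is needed. After passing to a suitable normal subgroup, all stabilisers in the Bass–Serre tree become trivial, and Haagerup's inequality is enough. The proof uses no normal form for graph products, no cliques, no counting of factorisations, and no RD theorem for free products or amalgams. It also gives the explicit bound above.

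The separate ingredients are known. Lemma 1 is a quantitative form, for arbitrary discrete groups, of Garncarek's extension theorem [G1], which improved a result of [J]. Lemma 2 is Haagerup's inequality, proved by the method of triangles as in [L, CR]. Quotients of graph products with free kernels are used by Huang, Wu and Ye [HWY, §4] for algebraic properties such as poly-freeness. To our knowledge, the deduction of the Theorem from these ingredients is new. A reader who knows the two lemmas need only read §3.

## 2. Preliminaries

**RD and balls.** Clearly (1) gives $\beta_G(R)\le c(1+R)^r$. Conversely, suppose that $\beta_G(k)\le ck^s$ for all integers $k\ge1$, where $s\ge0$. Let $f_k$ be the restriction of $f$ to $\{k-1\le\ell<k\}$. For $\|\xi\|_2=1$, Cauchy–Schwarz gives

$$\|f*\xi\|_2\le c\sum_{k\ge1}k^s\|f_k\|_2\le c\Big(\sum_{k\ge1}k^{-2}\Big)^{1/2}\|(1+\ell)^{s+1}f\|_2 ,$$

which is (1).

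**Lemma 1 (extensions).** *Let $\pi\colon G\to Q$ be a homomorphism with kernel $N$, and let $S\subseteq G$ be nonempty. Then*

$$\rho_G(S)\le\rho_N(N\cap S^{-1}S)\;\rho_Q(\pi(S)).$$

*Proof.* We may assume that the right side is finite. Put $K=\rho_N(N\cap S^{-1}S)$. For $\phi\in\mathbb CG$ and $q\in Q$, let $\phi_q$ be the restriction of $\phi$ to $\pi^{-1}(q)$, and put $\tilde\phi(q)=\|\phi_q\|_2$. Then $\tilde\phi\in\mathbb CQ$ and $\|\tilde\phi\|_2=\|\phi\|_2$.

Let $f,\xi\in\mathbb CG$ with $\operatorname{supp}f\subseteq S$. If $f_p$ and $\xi_q$ are nonzero, choose $a\in\operatorname{supp}f_p$ and $b\in\operatorname{supp}\xi_q$. Then $\delta_{a^{-1}}*f_p$ is supported in $N\cap S^{-1}S$, and $\xi_q*\delta_{b^{-1}}$ is supported in $N$. Translations preserve $\ell^2$-norms, so

$$\|f_p*\xi_q\|_2=\|(\delta_{a^{-1}}*f_p)*(\xi_q*\delta_{b^{-1}})\|_2\le K\tilde f(p)\,\tilde\xi(q).$$

Since $(f*\xi)_t=\sum_{pq=t}f_p*\xi_q$, we get $\|(f*\xi)_t\|_2\le K\,(\tilde f*\tilde\xi)(t)$ for every $t\in Q$. As $\tilde f$ is supported in $\pi(S)$, it follows that

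$$\|f*\xi\|_2\le K\|\tilde f*\tilde\xi\|_2\le K\rho_Q(\pi(S))\,\|f\|_2\|\xi\|_2 .\qquad\square$$

For example, let $A$ and $H$ be groups, with a length function on $H$. Applying the lemma to the projection $A\times H\to A$ gives, for every nonempty $S\subseteq A$,

$$\rho_{A\times H}\big(S\times B_H(R)\big)\le\beta_H(2R)\,\rho_A(S). \tag{3}$$

**Lemma 2 (Haagerup's inequality).** *Let a group $N$ act with trivial vertex stabilisers on a tree, not necessarily locally finite. Let $o$ be a vertex, and let $S\subseteq N$ be a nonempty set with $d(o,go)\le D$ for all $g\in S$. Then $\rho_N(S)\le(1+D)^2$.*

*Proof.* By duality and taking absolute values, it suffices to prove

$$\Sigma:=\sum_{g,h}f(g)\,\xi(h)\,\eta(gh)\le(1+D)^2\|f\|_2\|\xi\|_2\|\eta\|_2$$

for nonnegative $f,\xi,\eta\in\mathbb CN$ with $\operatorname{supp}f\subseteq S$.

Let $M$ contain exactly one vertex from each $N$-orbit. Since stabilisers are trivial, for every vertex $w$ there is exactly one $x\in N$ with $xw\in M$. For $\phi\in\mathbb CN$ and an integer $i\ge0$, define a matrix indexed by $x,y\in N$:

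$$\phi^{(i)}(x,y)=\begin{cases}\phi(x^{-1}y)&\text{if the geodesic }[xo,yo]\text{ has a vertex of }M\text{ at distance }i\text{ from }xo,\\ 0&\text{otherwise.}\end{cases}$$

For each $g$, at most one pair $(x,xg)$ falls under the first case. Indeed, $x$ must send the vertex of $[o,go]$ at distance $i$ from $o$ into $M$. So the Hilbert–Schmidt norm satisfies $\|\phi^{(i)}\|_{\rm HS}\le\|\phi\|_2$.

Given $g\in S$ and $h\in N$, let $m$ be the median of $o,\ go,\ gho$, that is, the vertex common to the three geodesics between them. Put $i=d(o,m)$ and $j=d(go,m)$, so that $i+j=d(o,go)\le D$. Choose $x\in N$ with $xm\in M$, and put $y=xg$ and $z=xgh$. Then $xm$ is the median of $xo,yo,zo$, and so

$$f(g)\,\xi(h)\,\eta(gh)=f^{(i)}(x,y)\,\xi^{(j)}(y,z)\,\eta^{(i)}(x,z).$$

The triple $(x,y,z)$ determines $(g,h)$. Hence

$$\Sigma\le\sum_{0\le i,j\le D}\ \sum_{x,y,z}f^{(i)}(x,y)\,\xi^{(j)}(y,z)\,\eta^{(i)}(x,z). \tag{4}$$

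By Cauchy–Schwarz, used twice, the inner sum is at most

$$\|f^{(i)}\xi^{(j)}\|_{\rm HS}\,\|\eta^{(i)}\|_{\rm HS}\le\|f^{(i)}\|_{\rm HS}\|\xi^{(j)}\|_{\rm HS}\|\eta^{(i)}\|_{\rm HS}\le\|f\|_2\|\xi\|_2\|\eta\|_2 ,$$

where $f^{(i)}\xi^{(j)}$ is the matrix product. There are at most $(1+D)^2$ pairs $(i,j)$. $\square$

## 3. Proof of the Theorem

We use one textbook fact [Se, Chapter I, §4.1, Theorem 7]: *an amalgam $A*_CB$ acts on a tree with two adjacent vertices $o,o'$ whose stabilisers are $A$ and $B$, and every vertex is a translate of $o$ or $o'$.*

We argue by induction on $|V|$. If $V$ is empty, then $G$ is trivial and $\beta_G=1$.

Otherwise choose $v\in V$ and put $H=G_v$. Let $A$ be the graph product over the induced subgraph on $V\setminus\{v\}$, with its length $\ell_A$ given by (2). Let $C\le A$ be generated by the groups $G_w$ with $w$ adjacent to $v$. By definition, $G$ is $A*H$ modulo the relations $[C,H]=1$. In other words,

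$$G=A*_C(C\times H).$$

Let $G$ act on the tree of this amalgam, and let

$$\pi\colon G\to A\times H$$

be the homomorphism with $\pi(a)=(a,1)$ for $a\in A$ and $\pi(h)=(1,h)$ for $h\in H$. It is injective on $A$ and on $C\times H$. Its kernel $N$ is normal, so $N$ meets every conjugate of these two groups trivially. Thus **$N$ acts on the tree with trivial vertex stabilisers.**

Next, for $g\in G$ with $\pi(g)=(a,h)$, we have

$$\ell_A(a)+\ell_v(h)\le\ell(g)\qquad\text{and}\qquad d(o,go)\le2\ell(g). \tag{5}$$

Both left sides are subadditive in $g$. So by (2) it suffices to bound them, for $g\in G_w$, by $\ell_w(g)$ and $2\ell_w(g)$ respectively. The first bound is immediate. For the second, elements of $A$ fix $o$, while an element $g\ne1$ of $H$ fixes $o'$ and so moves $o$ by at most $2\le2\ell_v(g)$.

Now take $S=B_G(R)$. By (5), we have $\pi(S)\subseteq B_A(R)\times B_H(R)$, and every element of $S^{-1}S$ moves $o$ by at most $4R$. Lemma 1, followed by Lemma 2 and (3), gives

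$$\beta_G(R)\le\rho_N(N\cap S^{-1}S)\,\rho_{A\times H}(\pi(S))\le(1+4R)^2\,\beta_H(2R)\,\beta_A(R).$$

The induction hypothesis for $A$ gives the stated inequality. If every $\beta_{G_v}$ is bounded by a polynomial, then so is $\beta_G$, and $G$ has RD. $\blacksquare$

## 4. A complement on exponents

This section is not needed for the Theorem. If $\beta_{G_v}(R)=O(R^{s_v})$, the Theorem gives the exponent $2|V|+\sum_vs_v$. No exponent is stated in the theorem of [CHR], but the one implicit in its proof depends on the $s_v$ only through their sums over cliques. The matrices of Lemma 2 recover this feature too.

**Proposition.** *With $J$ ranging over the cliques of $\Gamma$,*

$$\beta_G(R)\le2^{|V|}(1+2R)^{2|V|}\max_J\prod_{v\in J}\beta_{G_v}(2R).$$

*Proof.* If $\Gamma$ is complete, then $G=\prod_vG_v$ and $B_G(R)\subseteq\prod_vB_{G_v}(R)$, so it suffices to apply (3) repeatedly.

Otherwise choose distinct nonadjacent vertices $v_1,v_2$. Let $A_k$ be the graph product over $V\setminus\{v_k\}$, and $C$ the graph product over $V\setminus\{v_1,v_2\}$. Killing the omitted vertex groups shows that these are retracts of $G$, and comparing presentations gives $G=A_1*_CA_2$. As in (5), the retractions do not increase length, and $d(o,go)\le2\ell(g)$ in the tree of this amalgam. By induction it suffices to prove

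$$\beta_G(R)\le(1+2R)^2\big(\beta_{A_1}(R)+\beta_{A_2}(R)\big). \tag{6}$$

Take nonnegative $f,\xi,\eta\in\mathbb CG$ with $\operatorname{supp}f\subseteq B_G(R)$. Split $\sum_{g,h}f(g)\xi(h)\eta(gh)$ as $\Sigma_1+\Sigma_2$, according to whether the median of $o,go,gho$ lies in $Go$ or in $Go'$.

Let $\pi\colon G\to A_1$ be the retraction, and define $\tilde\phi$ as in Lemma 1. The kernel $N$ of $\pi$ acts freely on $Go$. Let $M$ contain exactly one vertex from each $N$-orbit in $Go$, and define $\phi^{(i)}(x,y)$ as in Lemma 2, now for $x,y\in G$. For a given vertex $w$, each coset of $N$ contains at most one $x$ with $xw\in M$. So the block of $\phi^{(i)}$ indexed by $\pi^{-1}(p)\times\pi^{-1}(q)$ has Hilbert–Schmidt norm at most $\tilde\phi(p^{-1}q)$.

The proof of (4) applies unchanged to $\Sigma_1$, with $D=2R$, $x\in N$ and $y,z\in G$. Group the terms according to $p=\pi(y)$ and $q=\pi(z)$, and apply Cauchy–Schwarz to each triple of blocks as before. This gives

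$$\Sigma_1\le(1+2R)^2\sum_{p,q\in A_1}\tilde f(p)\,\tilde\xi(p^{-1}q)\,\tilde\eta(q)\le(1+2R)^2\beta_{A_1}(R)\,\|f\|_2\|\xi\|_2\|\eta\|_2 .$$

The same argument, with the retraction onto $A_2$ and the orbit $Go'$, bounds $\Sigma_2$. This proves (6). $\square$

## References

[CF] M. Caspers and P. Fima, *Graph products of operator algebras*, J. Noncommut. Geom. 11 (2017), 367–411.

[CG] I. Chatterji and F. Gautero, *Distortion in graphs of groups and Rapid Decay classification of 3-manifold groups*, preprint.

[CR] I. Chatterji and K. Ruane, *Some geometric groups with rapid decay*, Geom. Funct. Anal. 15 (2005), 311–339.

[CHR] L. Ciobanu, D. F. Holt and S. Rees, *Rapid decay is preserved by graph products*, arXiv:1110.6831.

[G1] Ł. Garncarek, *Property of rapid decay for extensions of compactly generated groups*, arXiv:1305.4872.

[G2] Ł. Garncarek, *Mini-course: property of rapid decay*, arXiv:1603.06730.

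[H] U. Haagerup, *An example of a non nuclear C\*-algebra, which has the metric approximation property*, Invent. Math. 50 (1978/79), 279–293.

[HWY] X. Huang, X. Wu and S. Ye, *Virtual inheritance properties of graph products*, arXiv:2606.14148.

[J] P. Jolissaint, *Rapidly decreasing functions in reduced C\*-algebras of groups*, Trans. Amer. Math. Soc. 317 (1990), 167–196.

[KPT] S. Kunnawalkam Elayavalli, G. Patchell and L. Teryoshin, *Some remarks on decay in countable groups and amalgamated free products*, arXiv:2509.08754.

[L] V. Lafforgue, *A proof of property (RD) for cocompact lattices of SL(3,ℝ) and SL(3,ℂ)*, J. Lie Theory 10 (2000), 255–267.

[Sa] M. Sapir, *The Rapid Decay property and centroids in groups*, arXiv:1405.0757.

[Se] J.-P. Serre, *Trees*, Springer, 1980.
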